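\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{heading}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newenvironment{numeq}{\stepcounter{theorem}\begin{equation}\tag{\thetheorem}}{\end{equation}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
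\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\begin{document}

\title{Smash Powers of Finite Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite spectrum is not determined by its smash square, even up to $p$-completion, and that the Grothendieck ring of $p$-complete finite spectra has nilpotent elements of every order. The proof transports tensor identities among integral representations to the stable homotopy category.
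\end{abstract}

\maketitle

\section{Introduction}

In 1933 Ulam asked whether a space is determined by its Cartesian square (see \cite{U}). Fox showed in \cite{Fo} that it is not, and the answer remains negative up to homotopy (see \cite{S}). In homotopy theory, however, this phenomenon tends to disappear when one works at a single prime. For products of finite $H$-spaces this follows from Wilkerson's unique factorization theorem (see \cite{W}). For wedges of finite spectra it follows from the Krull-Schmidt theorem (see \cite{Fr} and \cite[Ch.\ 10]{M}): if $X\vee X\simeq Y\vee Y$, then $X^{\wedge}_{p}\simeq Y^{\wedge}_{p}$ for every prime $p$.

This leaves the case of the smash product:
\begin{quote}
\emph{If $X$ and $Y$ are finite spectra with $X\wedge X\simeq Y\wedge Y$, must $X^{\wedge}_{p}\simeq Y^{\wedge}_{p}$?}
\end{quote}
There is some reason to expect so. By the Segal conjecture for $\ZZ/2$, the square $X\wedge X$ \emph{together with its involution} does determine $X^{\wedge}_{2}$ (see \cite[Theorem III.1.7]{NS}). Moreover, the only invertible $p$-complete finite spectra are the spheres, so one cannot obtain a second square root by twisting with an invertible object of order $2$.

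A related question concerns the Grothendieck ring $\fG_{p}$ of $p$-completed finite spectra under wedge and smash product. This is the stable homotopy analogue of the representation ring of a finite group. Reiner found nilpotent elements in integral representation rings (see \cite{Re1,Re2}), as did Zemanek and Benson-Carlson in the modular case (see \cite{Z,BC}), and one may ask whether $\fG_{p}$ is reduced.

We answer both questions in the negative, at every prime:

\begin{thma}
For every prime $p$ and every $n\geq 2$ there are finite spectra $X$ and $Y$, with torsion-free homology, such that:
\begin{enumerate}
\item The spectra $X^{\wedge i}\wedge Y^{\wedge(n-i)}$ $(0\leq i\leq n)$ are all equivalent. In particular, $X^{\wedge k}\simeq Y^{\wedge k}$ for every $k\geq n$.
\item For $1\leq k<n$, the $p$-completions of $X^{\wedge k}$ and $Y^{\wedge k}$ are not equivalent.
\item The element $[X]-[Y]\in\fG_{p}$ is nilpotent of order exactly $n$.
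\end{enumerate}
\end{thma}

See Theorem \ref{troots}, and Corollary \ref{cspaces} for the version for finite complexes.

Theorem A is deduced from a general realization result. By a \emph{lattice} for a group $G$ we mean a $\ZZ G$-module which is finitely generated and free over $\ZZ$. By a \emph{form} we mean a non-zero homogeneous polynomial of positive degree with non-negative integer coefficients. A form $\varphi$ in $s$ variables can be evaluated on a list $V=(V_{1},\dotsc,V_{s})$ of lattices, using $\oplus$ and $\otimes$, or on a list $X=(X_{1},\dotsc,X_{s})$ of spectra, using $\vee$ and $\wedge$.

\begin{thmb}
Let $V_{1},\dotsc,V_{s}$ be non-zero lattices for a finitely generated group $G$, and let $q$ be a power of a prime $p$. Let $\cR$ be a finite set of pairs $(\varphi,\psi)$ of forms with $\deg\varphi=\deg\psi$ and $\varphi(V)\cong\psi(V)$. Then there are finite spectra $X_{1},\dotsc,X_{s}$, with torsion-free homology, such that:
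\begin{enumerate}
\item $\varphi(X)\simeq\psi(X)$ for every $(\varphi,\psi)\in\cR$.
\item If $\varphi$ and $\psi$ are any forms of the same degree with $\varphi(X)^{\wedge}_{p}\simeq\psi(X)^{\wedge}_{p}$, then $\varphi(V)/q\cong\psi(V)/q$ as $G$-modules.
\end{enumerate}
\end{thmb}

See Theorem \ref{treal}.

The spectra we construct have cells only in dimensions divisible by $d+1$, for a large even $d$. The attaching maps between adjacent layers of cells are matrices of linear forms in fixed elements $\beta_{1},\dotsc,\beta_{m}\in\pi_{d}\Sph$. To a first approximation, such a spectrum is a chain complex over a polynomial ring with linear differential, and the required identities among these complexes can be arranged by means of sheaves on projective space.

The attaching maps between non-adjacent layers are higher coherence data, which the algebra does not see. The obstructions to choosing them, and to matching them under an algebraic isomorphism, are differentials in a spectral sequence. They vanish once each $\beta_{t}$ is replaced by a multiple $N\beta_{t}$. The essential point is that $N$ does not depend on $d$. We may therefore choose $d$ afterwards, so that the elements $N\beta_{t}$ are still independent.

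\begin{heading}{Scope}
We are not aware of an earlier answer to either of the two questions above, nor can we point to a place where they were posed in print. Our examples are large, since they rely on the periodicity theorem. We do not determine the smallest example, or which sets of exponents can occur as $\{k~:~X^{\wedge k}\simeq Y^{\wedge k}\}$.
\end{heading}

\begin{heading}{Notation and conventions}\label{snot}
The sphere spectrum is denoted by $\Sph$. Ring spectra and their modules are understood in the sense of \cite{L}. For a finitely generated free abelian group $P$ and a spectrum $E$, we write $P\otimes E$ for the corresponding wedge of copies of $E$.

For $m\geq 2$, let $A=\ZZ[u_{1},\dotsc,u_{m}]$, graded by \emph{weight}, with each $u_{t}$ of weight $1$, and let $\fa=(u_{1},\dotsc,u_{m})$. All $A$-modules are graded, and all maps preserve weight. We write $M\lra{i}$ for $M$ with its weights raised by $i$. Complexes are indexed homologically, and $[i]$ raises degrees by $i$. The complex of sheaves on $\PP=\PP^{m-1}_{\ZZ}$ associated to a complex $L$ of $A$-modules is denoted by $\widetilde{L}$. Tensor products of complexes of sheaves are derived.
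\end{heading}

\begin{heading}{Outline}
Section \ref{clin} collects what we need about linear complexes, and Section \ref{clat} proves the algebraic version of Theorem B. The obstruction theory is carried out in Section \ref{clift}. In Section \ref{cbeta} we construct the elements $\beta_{t}$, and in Section \ref{creal} we prove Theorem B. Section \ref{croots} provides the lattices needed for Theorem A.
\end{heading}

\section{Background on linear complexes}\label{clin}

Over a field, the results of this section are part of the correspondence of \cite{BGG}, together with an observation of Eisenbud and Goto in \cite{EG}. We need them over $\ZZ$, so we include proofs.

\begin{defn}\label{dlin}
A \emph{linear complex} is a bounded complex $L$ of $A$-modules with $L_{i}=P_{i}\otimes A\lra{i}$, where each $P_{i}$ is a finitely generated free abelian group. Its differential has the form $\partial=\sum_{t}u_{t}\partial_{t}$, with $\partial_{t}\colon P_{i}\to P_{i-1}$. We set
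$$
b_{L}(\tau)~:=~\sum_{i}\rk(P_{i})\,\tau^{i},
$$
and say that $L$ is \emph{bounded by $h$} if $P_{i}=0$ for $|i|>h$.
\end{defn}

Sums, summands, tensor products and duals of linear complexes are linear. For reasons of weight, a chain map between linear complexes is given by homomorphisms $P_{i}\to P'_{i}$, and there are no non-zero chain homotopies. Thus chain maps between linear complexes are the same as maps in the derived category. In particular, quasi-isomorphic linear complexes are isomorphic.

The Koszul resolution $K$ of $\ZZ=A/\fa$ is linear. We call a linear complex a \emph{Koszul sum} if it is isomorphic to a finite direct sum of complexes $K\lra{i}[i]$. Since $b_{K}=(1+\tau)^{m}$, a Koszul sum $C$ is determined up to isomorphism by $b_{C}$.

\begin{lemma}\label{lkos}
If $L$ is linear, then $K\otimes_{A}L\cong\bigoplus_{i}P_{i}\otimes K\lra{i}[i]$. Any direct summand of a Koszul sum is a Koszul sum.
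\end{lemma}

\begin{proof}
In the first statement, both sides are linear and quasi-isomorphic to $\ZZ\otimes_{A}L$. If $C$ is a summand of a Koszul sum, each $H_{i}C$ is a free abelian group concentrated in weight $i$. Now $\Ext^{r}_{A}(\ZZ\lra{i},\ZZ\lra{j})=0$ unless $r=j-i$, while the $k$-invariants of $C$ lie in groups with $r=j-i+1$. Thus $C$ is quasi-isomorphic to its homology, and hence to a Koszul sum.
\end{proof}

\begin{prop}\label{pbgg}
Let $L$ and $L'$ be linear complexes with $b_{L}=b_{L'}$, such that $\widetilde{L}\simeq\widetilde{L}'$ in the derived category of $\PP$. Then $L\oplus C\cong L'\oplus C$ for some Koszul sum $C$.
\end{prop}

\begin{proof}
For any two linear complexes $L$ and $L'$, let $Q=L^{\vee}\otimes_{A}L'$, and consider the exact triangle of local cohomology
$$
\RG_{\fa}(Q)_{(0)}~\to~Q_{(0)}~\to~\RG(\PP,\widetilde{Q}),
$$
where the subscript denotes the part of weight $0$.

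The homology of $\RG_{\fa}(A\lra{i}[i])$ lies in degree $i-m$ and in weights $\leq i-m$. The natural map from $\RHom_{A}(K,A\lra{i}[i])\simeq\ZZ\lra{i-m}[i-m]$ is an equivalence onto the part of weight $i-m$. Filtering $Q$ by its terms, we see that $\RG_{\fa}(Q)_{(0)}$ has no homology in negative degrees, and that $\RHom_{A}(K,Q)_{(0)}\to\RG_{\fa}(Q)_{(0)}$ is onto in $H_{0}$. Therefore
$$
\Hom(L,L')~\to~\Hom(\widetilde{L},\widetilde{L}')
$$
is onto, and every map in its kernel factors through the inclusion $\iota\colon L\to K\otimes_{A}L$.

Under our hypotheses we can thus choose $f\colon L\to L'$ and $g\colon L'\to L$ inducing inverse equivalences on $\PP$, and write $1-gf=h\iota$. Then $(f,\iota)\colon L\to L'\oplus(K\otimes_{A}L)$ is split by $(g,h)$, so
$$
L\oplus C~\cong~L'\oplus(K\otimes_{A}L)
$$
for some linear complex $C$. Since $\widetilde{K}\simeq 0$, the map $(f,\iota)$ induces an equivalence on $\PP$, so $\widetilde{C}\simeq 0$. Hence the identity of $C$ factors through $K\otimes_{A}C$, and $C$ is a Koszul sum by Lemma \ref{lkos}. Finally, $b_{L}=b_{L'}$ implies that $C\cong K\otimes_{A}L$.
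\end{proof}

\begin{lemma}\label{lres}
Let $M$ be a finitely generated $A$-module with no $\ZZ$-torsion. For all large $n$, the truncation $M_{\geq n}\lra{-n}$ is resolved by a linear complex $L$, and
$$
b_{L}(-\tau)~=~(1-\tau)^{m}\sum_{j\geq 0}\rk(M_{n+j})\,\tau^{j}.
$$
\end{lemma}

\begin{proof}
Let $M'=M_{\geq n}$. The part of $\Tor^{A}_{i}(M',\ZZ)$ of weight $i+j$ is the homology of
$$
\textstyle\bigwedge^{i+1}\ZZ^{m}\otimes M'_{j-1}~\to~\bigwedge^{i}\ZZ^{m}\otimes M'_{j}~\to~\bigwedge^{i-1}\ZZ^{m}\otimes M'_{j+1}.
$$
This is zero for $j<n$, and free abelian for $j=n$. For $j>n$ it agrees with the corresponding group for $M$, which vanishes when $n$ is large, because $\Tor^{A}_{\ast}(M,\ZZ)$ is finitely generated. So $\Tor^{A}_{i}(M',\ZZ)$ is free abelian, of weight $i+n$.

Map $\Tor^{A}_{0}(M',\ZZ)\otimes A$ onto $M'$. The kernel has the remaining $\Tor$ groups, shifted down by one degree, so we may repeat this step. The process ends by Nakayama's lemma. The formula follows by taking Euler characteristics in each weight.
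\end{proof}

\section{The linear complex of a lattice}\label{clat}

We now prove the analogue of Theorem B for linear complexes, by turning a lattice into a vector bundle on a configuration of lines in $\PP$.

\begin{heading}{The sheaves $\cF(V)$}\label{ssheaf}
Given a finitely generated group $G$, choose a connected simplicial graph $\Gamma$ with vertices $1,\dotsc,m$ $(m\geq 2)$ and a surjection $\pi_{1}\Gamma\to G$. We think of the cells $\sigma\in\Gamma$ as sets of one or two vertices. A lattice $V$ determines a local system on $\Gamma$: that is, a group $V(\sigma)$ for each cell, and an isomorphism $V(i)\to V(\sigma)$ for each vertex $i$ of an edge $\sigma$. Let
$$
M(V)~:=~\bigoplus V(\sigma)\cdot u^{a},
$$
where the sum is over all monomials $u^{a}\neq 1$ whose set of variables $\sigma$ is a cell of $\Gamma$. This is a finitely generated $A$-module: $u_{t}$ acts through $V(\sigma)\cong V(\sigma\cup\{t\})$ if $\sigma\cup\{t\}\in\Gamma$, and by zero otherwise. Its Hilbert function is $\rk(V)$ times that of $M(\ZZ)$.

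Let $\cF(V)$ be the associated sheaf. Thus $\cF(\ZZ)=\cO_{B}$, where $B\subseteq\PP$ is the union of the coordinate lines corresponding to the edges of $\Gamma$. For a non-empty set $\sigma$ of vertices, let $U_{\sigma}\subseteq\PP$ be the affine open set on which all $u_{i}$ $(i\in\sigma)$ are invertible. On $U_{\sigma}$ we have $\cF(V)=V(\sigma)\otimes\cO_{B}$ if $\sigma\in\Gamma$, and $\cF(V)=0$ otherwise.
\end{heading}

\begin{lemma}\label{ltensor}
Let $\varphi$ be a form of degree $k$. Up to quasi-isomorphism, the complex $\varphi(\cF(V_{1}),\dotsc,\cF(V_{s}))$ depends only on $k$ and the lattice $\varphi(V)$. Its lowest homology sheaf is $H_{0}=\cF(\varphi(V))$.
\end{lemma}

\begin{proof}
Let $\cO_{\sigma}$ be the direct image in $\PP$ of the structure sheaf of $U_{\sigma}$. For a lattice $V$, let $\cK(V)$ be the simplicial cochain complex
$$
\bigoplus_{\text{vertices }i}V(i)\otimes\cO_{i}~\to~\bigoplus_{\text{edges }\sigma}V(\sigma)\otimes\cO_{\sigma}~.
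$$
This is a complex of flat sheaves. Since $\cK(V)\otimes\cO_{B}$ is the \v{C}ech resolution of $\cF(V)$ for the cover $\{U_{i}\}$, we have $\cF(V)\simeq\cK(V)\otimes\cO_{B}$.

Let $\cG$ be a complex with quasi-coherent homology which is acyclic on $U_{\sigma}$ for every $\sigma\notin\Gamma$. On $U_{i}$, the projection $\cK(V)\otimes\cG\to V(i)\otimes\cG$ is then a quasi-isomorphism. Indeed, the only terms of its kernel which are not acyclic on $U_{i}$ are those of the neighbours $j$ of $i$ and of the edges $\{i,j\}$, and the differential identifies these in pairs.

These projections are compatible with the cup product $\cK(V)\otimes\cK(W)\to\cK(V\otimes W)$. The cup product therefore becomes a quasi-isomorphism after tensoring with $\cG$, as this can be checked on each $U_{i}$. Taking $\cG=\cO_{B}^{\otimes k}$, we find that
$$
\varphi(\cF(V_{1}),\dotsc,\cF(V_{s}))~\simeq~\cK(\varphi(V))\otimes\cO_{B}^{\otimes k}.
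$$
For the last statement, note that $H_{0}$ is computed by the underived tensor product, which $\cF$ preserves by the local description in \S\ref{ssheaf}.
\end{proof}

\begin{prop}\label{palg}
Given $V_{1},\dotsc,V_{s}$, $q$, and $\cR$ as in Theorem B, there are linear complexes $L=(L^{1},\dotsc,L^{s})$ such that:
\begin{enumerate}
\item $\varphi(L)\cong\psi(L)$ for every $(\varphi,\psi)\in\cR$.
\item If $\varphi$ and $\psi$ are any forms of the same degree with $\varphi(L)/q\cong\psi(L)/q$, then $\varphi(V)/q\cong\psi(V)/q$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lres}, for a single large $n$ each $M(V_{\alpha})_{\geq n}\lra{-n}$ has a linear resolution $J^{\alpha}$. Its associated complex of sheaves is $\cF(V_{\alpha})(n)$, and $b_{J^{\alpha}}=\rk(V_{\alpha})\cdot b$ for a polynomial $b$ independent of $\alpha$.

Let $(\varphi,\psi)\in\cR$ have degree $k$. The linear complexes $\varphi(J)$ and $\psi(J)$ both have polynomial $\rk(\varphi(V))\cdot b^{k}$, and they are equivalent on $\PP$ by Lemma \ref{ltensor}. By Proposition \ref{pbgg}, there is a Koszul sum $C$ with
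\begin{numeq}\label{estable}
\varphi(J)\oplus C~\cong~\psi(J)\oplus C.
\end{numeq}
Since $\cR$ is finite, we may use the same $C$ for all pairs.

Let $D=C\oplus K$, and set $L^{\alpha}:=J^{\alpha}\oplus D^{\oplus\rk(V_{\alpha})}$. By Lemma \ref{lkos},
$$
\varphi(L)\cong\varphi(J)\oplus C_{\varphi}\qquad\text{and}\qquad\psi(L)\cong\psi(J)\oplus C_{\psi}
$$
for Koszul sums $C_{\varphi}$ and $C_{\psi}$. Both have polynomial $\rk(\varphi(V))\cdot((b+b_{D})^{k}-b^{k})$, so they are isomorphic. Moreover, $C_{\varphi}$ has $D^{\otimes k}$ as a summand, hence $C\otimes K^{\otimes(k-1)}$, and hence $C$. Thus (1) follows from \eqref{estable}.

For (2), pass to sheaves and take $H_{0}$. Koszul sums contribute nothing, so after untwisting Lemma \ref{ltensor} gives $\cF(\varphi(V))/q\cong\cF(\psi(V))/q$. The restriction of $\cF(W)/q$ to the line of an edge $\sigma$ is the trivial bundle on $\PP^{1}_{\ZZ/q}$ with fibre $W(\sigma)/q$. Our isomorphism is therefore constant along each line, and these constants agree at the coordinate points. Thus we have an isomorphism of local systems on $\Gamma$, which is the same as an isomorphism of $G$-modules $\varphi(V)/q\cong\psi(V)/q$.
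\end{proof}

\section{Lifting linear complexes}\label{clift}

Elements of $\pi_{\ast}\Sph$ do not give an action of the polynomial ring $A$ on $\Sph$, but only of a free $E_{\infty}$-ring. In this section we show that the difference disappears in any finite range after rescaling the generators. (Compare \cite{B}, where multiplicative structures on Moore spectra are obtained by passing to a sufficiently divisible attaching map.) The integer $m$ is fixed throughout.

\begin{heading}{The ring spectrum $R$}\label{sring}
For an even integer $d>0$, let $R$ be the free $E_{\infty}$-ring in $\ZZ$-graded spectra on $m$ generators of degree $d$ and weight $1$. Its component of weight $w\geq 0$ is
$$
R_{w}~=~\big((\ZZ^{m}\otimes S^{d})^{\wedge w}\big)_{h\Sigma_{w}}~,
$$
and $R_{w}=0$ for $w<0$. We abbreviate $\pi_{j}(w):=\pi_{wd+j}R_{w}$. This vanishes for $j<0$, and since $d$ is even, $\bigoplus_{w}\pi_{0}(w)$ is the polynomial ring $A$.

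Let $\mu_{N}\colon R\to R$ be the $E_{\infty}$-map which multiplies each generator by $N$, so that $\mu_{N}\mu_{N'}\simeq\mu_{NN'}$. We denote the extension of scalars of a graded $R$-module $Y$ along $\mu_{N}$ by $Y^{[N]}$. Similarly, $L^{[N]}$ denotes the linear complex $L$ with its differential multiplied by $N$. Both operations commute with sums and tensor products.
\end{heading}

\begin{lemma}\label{lscale}
For each $\ell\geq 1$ there is an integer $N(\ell)\geq 1$, independent of $d$, such that $\mu_{N(\ell)}$ induces zero on $\pi_{j}(w)$ for all $1\leq j\leq\ell$ and $1\leq w\leq\ell$.
\end{lemma}

\begin{proof}
Consider the homotopy orbit spectral sequence
$$
H_{a}\big(\Sigma_{w};\,(\ZZ^{m})^{\otimes w}\otimes\pi_{b}\Sph\big)~\Longrightarrow~\pi_{a+b}(w).
$$
Because $d$ is even, $\Sigma_{w}$ simply permutes the factors $\ZZ^{m}$, so the $E^{2}$-term is independent of $d$. It is finite in each total degree $a+b\geq 1$, and $\mu_{N}$ acts on it as multiplication by $N^{w}$. Choose $N\geq 1$ annihilating these groups for $1\leq a+b\leq\ell$ and $1\leq w\leq\ell$. Then $\mu_{N}$ is zero on the associated graded of a filtration of $\pi_{j}(w)$ with at most $\ell+1$ steps, so we may take $N(\ell)=N^{\ell+1}$.
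\end{proof}

\begin{defn}\label{dmod}
A \emph{linear module} is a graded $R$-module $Y$ with a finite filtration $\dotsb\to Y^{\leq i-1}\to Y^{\leq i}\to\dotsb$ and equivalences
$$
Y^{\leq i}/Y^{\leq i-1}~\simeq~P_{i}\otimes\Sigma^{i(d+1)}R\lra{i},
$$
where each $P_{i}$ is a finitely generated free abelian group. The boundary maps between consecutive quotients are given by homomorphisms $P_{i}\to P_{i-1}\otimes\pi_{0}(1)$. They form the differential of a linear complex $L(Y)$.
\end{defn}

Sums, tensor products over $R$, and duals of linear modules are linear modules, with the usual filtrations. As for cellular chains, the Leibniz rule shows that $L(-)$ commutes with these operations; the signs are the usual ones because $d+1$ is odd. Moreover, $L(Y^{[N]})=L(Y)^{[N]}$.

\begin{heading}{The spectral sequence of a linear module}\label{sss}
The filtration of a linear module $Y$ gives a spectral sequence for its component $Y_{e}$ of weight $e$:
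$$
E^{1}_{i,j}~=~P_{i}\otimes\pi_{j}(e-i)~\Longrightarrow~\pi_{ed+i+j}Y_{e}~,
\qquad d^{r}\colon E^{r}_{i,j}\to E^{r}_{i-r,j+r-1}~.
$$
The row $j=0$, with the differential $d^{1}$, is the part of $L(Y)$ of weight $e$. The unit map $Y\to Y^{[N]}$ induces a map of spectral sequences, which is $1\otimes(\mu_{N})_{\ast}$ on $E^{1}$. In particular, it is multiplication by $N^{e-i}$ on $E^{1}_{i,0}$.
\end{heading}

\begin{lemma}\label{lcycle}
Let $Y$ be a linear module with $P_{i}=0$ for all $i<e-\ell$, and let $z$ be a cycle of weight $e$ in $L(Y)$. If $N=N(\ell)^{\ell}$, the image of $z$ in the spectral sequence for $Y^{[N]}$ is a permanent cycle.
\end{lemma}

\begin{proof}
Say $z\in E^{1}_{i,0}$, with $i\leq e$. By assumption, $d^{1}z=0$. For $r\geq 2$, the target of $d^{r}$ is a subquotient of $P_{i-r}\otimes\pi_{r-1}(e-i+r)$. This group vanishes unless $e-i+r\leq\ell$. In that case $r\leq\ell$ as well, so the group is annihilated by $\mu_{N(\ell)}$. By naturality, if a class in $E^{1}_{i,0}$ survives to $E^{r}$, then its image under extension of scalars along $\mu_{N(\ell)}$ survives to $E^{r+1}$. After $\ell$ such steps, no differentials remain.
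\end{proof}

\begin{prop}\label{plift}
For each $h\geq 1$ there is an integer $N\geq 1$ such that, for every even $d>0$:
\begin{enumerate}
\item If $L$ is a linear complex bounded by $h$, there is a linear module $Y$ with $L(Y)\cong L^{[N]}$.
\item If $Y$ and $Z$ are linear modules such that $L(Y)$ and $L(Z)$ are isomorphic and bounded by $h$, then $Y^{[N]}\simeq Z^{[N]}$ as $R$-modules.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ell=2h$, $N_{0}=N(\ell)^{\ell}$, and $N=N_{0}^{2h}$.

For (1), we realize the truncations $L_{\leq i}$ by induction on $i$, starting with a free module for $i=-h$. Suppose that $L(Y)=(L_{\leq i-1})^{[N']}$, where $i\leq h$. For each $x$ in a basis of $P_{i}$, the element $N'\partial x$ is a cycle of $L(Y)$ of degree $i-1$ and weight $i$. By Lemma \ref{lcycle}, its image $N_{0}N'\partial x$ is a permanent cycle for $Y^{[N_{0}]}$. It is therefore the projection to the top filtration quotient of a class in $\pi_{i(d+1)-1}(Y^{[N_{0}]})_{i}$. Together these classes define a map
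$$
P_{i}\otimes\Sigma^{i(d+1)-1}R\lra{i}~\to~Y^{[N_{0}]},
$$
whose cofibre realizes $(L_{\leq i})^{[N_{0}N']}$. After $2h$ steps we have realized $L^{[N]}$.

For (2), an isomorphism $f\colon L(Y)\to L(Z)$ is a cycle of degree $0$ and weight $0$ in $L(Y^{\vee}\otimes_{R}Z)$, which is bounded by $\ell$. By Lemma \ref{lcycle}, it is the projection to the top filtration quotient in weight $0$ of a map $\hat{f}\colon Y^{[N_{0}]}\to Z^{[N_{0}]}$. This projection is extension of scalars along the augmentation $R\to R_{0}=\Sph$. Thus $\hat{f}\otimes_{R}\Sph$ is given by the isomorphisms $f$ on the groups $P_{i}$, and is an equivalence.

The cofibre $T$ of $\hat{f}$ is bounded below in weight. If it were non-zero, its lowest non-zero component would coincide with that of $T\otimes_{R}\Sph\simeq 0$. Hence $\hat{f}$ is an equivalence. Since $N_{0}$ divides $N$, this proves (2).
\end{proof}

\section{Independent elements in an even stem}\label{cbeta}

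We need many independent elements of large order in a single even stem. These are supplied by the $\beta$-family of \cite{MRW}, which Oka used in \cite{O} to show that the $p$-rank of the stable stems is unbounded for $p\geq 5$. The following form of the argument works at all primes.

\begin{heading}{The Adams-Novikov spectral sequence}\label{sanss}
Write $H^{s}M=\Ext^{s}_{BP_{\ast}BP}(BP_{\ast},M)$ for a comodule $M$. We use three standard results:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item A finite $p$-local spectrum with $BP$-homology $BP_{\ast}/(p^{i_{0}},\dotsc,v_{n-1}^{i_{n-1}})$ has a self-map which induces multiplication by a positive power of $v_{n}$. This is a consequence of the periodicity theorem (see \cite[Theorem 9 and Proposition 5.14]{HS}).
\item Suppose that $E\to E'\to E''\xrightarrow{g}\Sigma E$ is a cofibration with $BP_{\ast}(g)=0$, and let $\delta$ be the associated connecting homomorphism. If $x\in H^{s}BP_{\ast}E''$ represents $\alpha\in\pi_{\ast}E''$, then $g_{\ast}\alpha$ has Adams-Novikov filtration at least $s+1$, and is represented by $\pm\delta x$ (see \cite[Theorem 2.3.4]{Ra}).
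\item $H^{0}(BP_{\ast}/p)=\FF_{p}[v_{1}]$ (see \cite[Theorem 4.3.2]{Ra}).
\end{enumerate}
\end{heading}

\begin{prop}\label{pbeta}
For every prime $p$ and all $m,r\geq 1$, there are an even $d>0$ and $p$-primary elements $\beta_{1},\dotsc,\beta_{m}\in\pi_{d}\Sph$ such that $\sum_{t}c_{t}\beta_{t}=0$ only if $p^{r}$ divides every $c_{t}$.
\end{prop}

\begin{proof}
By \S\ref{sanss}(a), the Moore spectrum $\Sph/p^{r}$ has a self-map inducing $v_{1}^{j_{0}}$ for some $j_{0}\geq 1$. For each positive multiple $j$ of $j_{0}$, the cofibre $M_{j}$ of the appropriate iterate has $BP_{\ast}M_{j}=BP_{\ast}/(p^{r},v_{1}^{j})$. It has in turn a self-map inducing $v_{2}^{n(j)}$ for some $n(j)\geq 1$. Define $j_{0}<j_{1}<\dotsb<j_{m}$ by
$$
j_{t+1}~=~j_{t}+(p+1)\,j_{0}\,n(j_{0})\dotsm n(j_{t}).
$$
Let $e$ be a large multiple of $n(j_{0})\dotsm n(j_{m})$, and set $e_{t}=e-(j_{m}-j_{t})/(p+1)$. Then $e_{t}$ is a positive multiple of $n(j_{t})$. Since $|v_{2}|=(p+1)|v_{1}|$, the $m+1$ elements
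$$
x_{t}~=~\frac{v_{2}^{e_{t}}}{p^{r}v_{1}^{j_{t}}}~\in~H^{0}\big(BP_{\ast}/(p^{\infty},v_{1}^{\infty})\big)\qquad(0\leq t\leq m)
$$
all have the same even degree, which we write as $d+2$. They involve distinct monomials, so they are a basis of a subgroup $\Xi\cong(\ZZ/p^{r})^{m+1}$.

Let $\beta_{t}\in\pi_{d}\Sph$ be the composite of the inclusion of the bottom cell of $M_{j_{t}}$, the self-map inducing $v_{2}^{e_{t}}$, and the projection to the top cell. Applying \S\ref{sanss}(b) twice, we see that $\beta_{t}$ has filtration at least $2$, and is represented by $\pm\delta'\delta x_{t}\in H^{2}BP_{\ast}$. Here $\delta$ and $\delta'$ are the connecting homomorphisms of
\begin{gather*}
0\to BP_{\ast}/p^{\infty}\to v_{1}^{-1}BP_{\ast}/p^{\infty}\to BP_{\ast}/(p^{\infty},v_{1}^{\infty})\to 0,\\
0\to BP_{\ast}\to BP_{\ast}\otimes\QQ\to BP_{\ast}/p^{\infty}\to 0.
\end{gather*}
No differential hits $H^{2}BP_{\ast}$, since $H^{0}BP_{\ast}$ is concentrated in degree $0$. Thus $\sum c_{t}\beta_{t}=0$ implies that $\sum\pm c_{t}x_{t}\in\Ker(\delta'\delta)$.

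The map $\delta'$ is injective on $H^{1}$, because $H^{1}(BP_{\ast}\otimes\QQ)=0$. The kernel of $\delta$ is a quotient of the $p$-primary torsion group $H^{0}(v_{1}^{-1}BP_{\ast}/p^{\infty})$. By \S\ref{sanss}(c), the subgroup of the latter annihilated by $p$ is $\FF_{p}[v_{1}^{\pm 1}]$. So in each degree this group, and hence any quotient of it, embeds in $\ZZ/p^{\infty}$.

Therefore $\Xi\cap\Ker(\delta'\delta)$ is cyclic. If it is non-zero, choose an element of order $p$ in it, and discard an index $t$ at which this element has a non-zero coordinate. Otherwise, discard any index. Then $\delta'\delta$ is injective on the span of the remaining $m$ elements $x_{t}$, as required.
\end{proof}

\section{Realizing tensor identities}\label{creal}

\begin{heading}{Realization}\label{sreal}
Any elements $\beta_{1},\dotsc,\beta_{m}\in\pi_{d}\Sph$ determine an $E_{\infty}$-map $\bigvee_{w}R_{w}\to\Sph$. Forgetting weights and extending scalars along this map gives an exact symmetric monoidal functor $Y\mapsto|Y|$ from graded $R$-modules to spectra.

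If $Y$ is a linear module, $|Y|$ is a finite spectrum with cells $P_{i}\otimes S^{i(d+1)}$, so $H_{i(d+1)}|Y|=P_{i}$ and all other homology groups vanish. The first possible differential in the Atiyah-Hirzebruch spectral sequence $H_{\ast}(|Y|;\pi_{\ast}\Sph)\Rightarrow\pi_{\ast}|Y|$ is given by the attaching maps between adjacent layers of cells. If $L(Y)$ has differential $\sum_{t}u_{t}\partial_{t}$, then on the bottom row it is
\begin{numeq}\label{eahss}
d^{d+1}~=~\sum_{t}\partial_{t}\otimes\beta_{t}~\colon~P_{i}~\to~P_{i-1}\otimes\pi_{d}\Sph~.
\end{numeq}
Since $|Y|^{\wedge}_{p}$ is the smash product of $|Y|$ with a Moore spectrum for $\ZZ_{p}$, the same description holds for $|Y|^{\wedge}_{p}$, with $P_{i}\otimes\ZZ_{p}$ in place of $P_{i}$.
\end{heading}

\begin{theorem}\label{treal}
Given $V_{1},\dotsc,V_{s}$, $q$, and $\cR$ as in Theorem B, there are finite spectra $X_{1},\dotsc,X_{s}$ with torsion-free homology satisfying conclusions (1) and (2) of that theorem.
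\end{theorem}

\begin{proof}
Let $L=(L^{1},\dotsc,L^{s})$ be the linear complexes of Proposition \ref{palg}, in $m$ variables. Choose $h\geq 1$ bounding each $L^{\alpha}$, as well as $\varphi(L)$ for each $(\varphi,\psi)\in\cR$. Let $N$ be given by Proposition \ref{plift}, and let $p^{r}$ be the largest power of $p$ dividing $N^{2}q$. Only now do we choose $d$ and $\beta_{1},\dotsc,\beta_{m}$, by Proposition \ref{pbeta}.

By Proposition \ref{plift}(1), there are linear modules $Y^{\alpha}$ with $L(Y^{\alpha})\cong(L^{\alpha})^{[N]}$. Set
$$
X_{\alpha}~:=~\big|(Y^{\alpha})^{[N]}\big|,
$$
so that $\varphi(X)\simeq|\varphi(Y)^{[N]}|$ for every form $\varphi$. For $(\varphi,\psi)\in\cR$ we have
$$
L(\varphi(Y))~\cong~\varphi(L)^{[N]}~\cong~\psi(L)^{[N]}~\cong~L(\psi(Y)).
$$
Thus $\varphi(Y)^{[N]}\simeq\psi(Y)^{[N]}$ by Proposition \ref{plift}(2), and so $\varphi(X)\simeq\psi(X)$.

Conversely, suppose that $\varphi$ and $\psi$ have the same degree, and that $\varphi(X)^{\wedge}_{p}\simeq\psi(X)^{\wedge}_{p}$. Write $(P_{i},\partial_{t})$ and $(P'_{i},\partial'_{t})$ for the data of the linear complexes $\varphi(L)$ and $\psi(L)$. The equivalence induces isomorphisms $g\colon P_{i}\otimes\ZZ_{p}\to P'_{i}\otimes\ZZ_{p}$ in homology. Now $L(\varphi(Y)^{[N]})\cong\varphi(L)^{[N^{2}]}$, and similarly for $\psi$, so the naturality of \eqref{eahss} gives
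$$
\sum_{t}N^{2}\,(g\partial_{t}-\partial'_{t}g)\otimes\beta_{t}~=~0.
$$
Apply Proposition \ref{pbeta} to each matrix entry; it holds for $p$-adic coefficients too, as the $\beta_{t}$ are $p$-primary. By the choice of $r$, we find that $g\partial_{t}\equiv\partial'_{t}g\pmod{q}$ for all $t$. Thus $\varphi(L)/q\cong\psi(L)/q$, and $\varphi(V)/q\cong\psi(V)/q$ by Proposition \ref{palg}(2).
\end{proof}

\begin{example}\label{esign}
Let $G=\ZZ/2$, let $V_{1}$ and $V_{2}$ be the trivial and sign lattices, and take $q=p^{2}$, with the single relation $V_{1}\otimes V_{1}\cong V_{2}\otimes V_{2}$. We obtain finite spectra $X_{1}$ and $X_{2}$ whose even smash powers are equivalent, while their odd smash powers all remain inequivalent after $p$-completion.
\end{example}

\section{Nilpotence and smash powers}\label{croots}

To prove Theorem A we need lattices with less obvious relations. That these exist for cyclic groups of order $p^{2}$ is due to Reiner (see \cite{Re1,Re2}). We derive them by the periodicity argument used for modular representations in \cite{Z,BC}.

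\begin{heading}{Lattices for a cyclic group}\label{scyc}
Let $H$ be cyclic of order $p^{2}$, with generator $T$ and group ring $\Lambda=\ZZ H$. Let $I$ be the augmentation ideal, and let $\nu\in\Lambda$ be the sum of the elements of $H$. Set
$$
\fm~:=~(p,T-1)~\subseteq~\Lambda\qquad\text{and}\qquad\fm'~:=~\Lambda+\ZZ\cdot\nu/p~\subseteq~\QQ H.
$$
We write $U\sim U'$ if two lattices become isomorphic after adding finitely generated free modules. This relation is preserved by tensor products, since $\Lambda\otimes U$ is free. For a finitely generated module $M$, let $\Omega M$ be the kernel of a surjection onto $M$ from a finitely generated free module. It is well defined up to $\sim$, by Schanuel's lemma.

Finally, let $\theta(U)$ be the number of summands $\ZZ/p^{2}$ in the abelian group $U/\fm^{2}U$.
\end{heading}

\begin{lemma}\label{lcyc}
We have
\begin{gather*}
I\otimes I\sim\ZZ,\qquad I\otimes\fm\sim\fm',\qquad I\otimes\fm'\sim\fm,\\
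\fm\otimes\fm~\sim~\fm\otimes\fm'~\sim~\fm'\otimes\fm'~\sim~\fm\oplus\fm'.
\end{gather*}
Moreover, $\theta(\fm)=2$, while $\theta(\ZZ)=\theta(\Lambda)=\theta(I)=\theta(\fm')=1$.
\end{lemma}

\begin{proof}
For any lattice $U$, we have $I\otimes U\sim\Omega U$ and $\fm\otimes U\sim\Omega(U/p)$. Since $I\cong\Lambda/(\nu)$, we get $I\otimes I\sim\ZZ$. The kernel of the surjection $\Lambda^{2}\to\fm'$ given by $(a,b)\mapsto a+b\nu/p$ projects isomorphically to $\fm$ in the second coordinate. So $I\otimes\fm'\sim\fm$, and tensoring with $I$ gives $\fm'\sim I\otimes\fm$.

Since $p\fm'\subseteq\Lambda\subseteq\fm'$, multiplication by $p$ on $\fm'$ factors as $\fm'\xrightarrow{f}F\xrightarrow{g}\fm'$ with $F$ free. By enlarging $F$, we may assume that $g$ is onto. The map $\fm'\oplus\Ker g\to g^{-1}(p\fm')$ taking $(u,k)$ to $f(u)+k$ is then an isomorphism. Hence
$$
\fm\otimes\fm'~\sim~\Omega(\fm'/p)~\sim~\fm'\oplus\Omega\fm'~\sim~\fm'\oplus\fm.
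$$
The other two products are obtained by tensoring with $I$.

Writing $\epsilon=T-1$, we have $\nu=p^{2}+\binom{p^{2}}{2}\epsilon+\dotsb\in(p,\epsilon)^{2}$ in $\ZZ[\epsilon]$, and $\Lambda=\ZZ[\epsilon]/(\epsilon\nu)$. Thus $\Lambda/\fm^{3}=\ZZ[\epsilon]/(p,\epsilon)^{3}$, and so
$$
\fm/\fm^{3}\cong(\ZZ/p^{2})^{2}\oplus\ZZ/p\qquad\text{and}\qquad I/\fm^{2}I\cong\Lambda/\fm^{2}\cong\ZZ/p^{2}\oplus\ZZ/p.
$$
Clearly $\theta(\ZZ)=1$. Finally, $\fm\fm'=\fm$, so $\fm^{2}\fm'=\fm^{2}$. As $\nu\in\fm^{2}$, the group $p\cdot(\fm'/\fm^{2})$ equals $p\cdot(\Lambda/\fm^{2})$, which has order $p$.
\end{proof}

\begin{heading}{Standard lattices}\label{sstand}
Let $U_{0}=\Lambda$, and let $U_{1},\dotsc,U_{4}$ be obtained from $\ZZ$, $I$, $\fm$, and $\fm'$, respectively, by adding $\Lambda^{c}$. For $i,j\geq 1$, the lattice $U_{i}\otimes U_{j}$ has at least $c^{2}$ free summands. So for $c$ large, Lemma \ref{lcyc} expresses every $U_{i}\otimes U_{j}$, up to actual isomorphism, as a direct sum of the lattices $U_{k}$.

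To keep track of these sums, let
$$
Q~:=~\ZZ[\omega,a]/\big(\omega^{2}-1,\ a^{2}-(1+\omega)a\big),
$$
and define $[U_{0}],\dotsc,[U_{4}]\in Q\times\ZZ$ to have first coordinates $0$, $1$, $\omega$, $a$, and $\omega a$, and second coordinates the ranks of the lattices. These five elements are linearly independent, and their products are given by the decompositions just described.

Now fix $r\geq 1$, and let $G=H^{r}$. A \emph{standard lattice} for $G$ is a direct sum, with specified multiplicities, of external tensor products $U_{j_{1}}\boxtimes\dotsb\boxtimes U_{j_{r}}$. It has a class in the ring $(Q\times\ZZ)^{\otimes r}$, which determines the multiplicities. The tensor product of two standard lattices is isomorphic to the standard lattice with the product class.

For a $G$-lattice $U$, let $\theta(U)$ be the number of summands $\ZZ/p^{2}$ in the quotient of $U$ by the ideals $\fm^{2}$ of all $r$ factors. This depends only on the $G$-module $U/p^{2}$. It is additive, and it is multiplicative on external tensor products. We extend it linearly to differences of classes of standard lattices.
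\end{heading}

\begin{lemma}\label{lnil}
There are non-zero standard lattices $V$ and $W$ for $G=H^{r}$ such that $z=[V]-[W]$ satisfies $[W]z=0$, $z^{r+1}=0$, and $\theta(z^{k})>0$ for $1\leq k\leq r$.
\end{lemma}

\begin{proof}
In $Q\times\ZZ$, set
\begin{align*}
x~&=~[U_{3}]-[U_{4}]~=~\big((1-\omega)a,\,0\big),\\
y~&=~p^{2}[U_{1}]-p^{2}[U_{2}]+(p^{2}-2)[U_{0}]~=~\big(p^{2}(1-\omega),\,0\big),
\end{align*}
and let $w=[U_{0}]+\dotsb+[U_{4}]$, with first coordinate $(1+\omega)(1+a)$. Then
$$
x^{2}=0,\qquad xy=2p^{2}x,\qquad y^{2}=2p^{2}y,\qquad wx=wy=0.
$$
By Lemma \ref{lcyc}, $\theta(x)=1$ and $\theta(y)=p^{2}-2>0$.

For $S\subseteq\{1,\dotsc,r\}$, let $z_{S}$ be the $r$-fold tensor with $x$ in the positions of $S$ and $y$ in the others, so that $\theta(z_{S})>0$. If $z=\sum_{i}z_{\{i\}}$, then for $k\geq 1$
$$
z^{k}~=~k!\,(2p^{2})^{r(k-1)}\sum_{|S|=k}z_{S}~.
$$
Take $W$ to have class a large multiple of $w^{\otimes r}$. Every external product $U_{j_{1}}\boxtimes\dotsb\boxtimes U_{j_{r}}$ then occurs in $W$ with large multiplicity, so $[W]+z$ is the class of a non-zero standard lattice $V$.
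\end{proof}

\begin{theorem}\label{troots}
For every prime $p$ and every $n\geq 2$, there are finite spectra $X$ and $Y$ with torsion-free homology satisfying conclusions (1)--(3) of Theorem A.
\end{theorem}

\begin{proof}
Take $V$ and $W$ as in Lemma \ref{lnil}, with $r=n-1$. Since $[W]z=0$ and $z^{n}=0$, we have $[V]^{i}[W]^{n-i}=[W]^{n}$, and thus
$$
V^{\otimes i}\otimes W^{\otimes(n-i)}~\cong~W^{\otimes n}\qquad(0\leq i\leq n).
$$
Let $X$ and $Y$ be the spectra given by Theorem \ref{treal} for these relations, with $q=p^{2}$. All smash monomials of degree $n$ in $X$ and $Y$ are then equivalent. In a monomial of degree $k\geq n$ we may repeatedly replace $n$ factors, at least one of which is $X$, by $Y^{\wedge n}$. This proves (1).

For $1\leq k<n$ we have $\theta(V^{\otimes k})-\theta(W^{\otimes k})=\theta(z^{k})>0$. So $V^{\otimes k}/p^{2}$ and $W^{\otimes k}/p^{2}$ are not isomorphic, and (2) follows from Theorem \ref{treal}.

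By (1), $([X]-[Y])^{n}=0$ in $\fG_{p}$. Write the polynomial $(\xi-\eta)^{n-1}$ as a difference $\varphi-\psi$ of two forms of degree $n-1$, and suppose that $([X]-[Y])^{n-1}=0$. Endomorphism rings of $p$-completed finite spectra are finite $\ZZ_{p}$-algebras, so wedge summands may be cancelled by the Krull-Schmidt theorem. Hence $\varphi(X,Y)^{\wedge}_{p}\simeq\psi(X,Y)^{\wedge}_{p}$. Theorem \ref{treal} then gives $\varphi(V,W)/p^{2}\cong\psi(V,W)/p^{2}$, contradicting $\theta(z^{n-1})>0$. This proves (3).
\end{proof}

\begin{corollary}\label{cspaces}
For every prime $p$ and every $n\geq 2$, there are simply connected finite complexes whose $k$-th smash powers are homotopy equivalent for all $k\geq n$, but are not stably equivalent after $p$-completion for any $1\leq k<n$.
\end{corollary}

\begin{proof}
Let $X$ and $Y$ be as in Theorem \ref{troots}, with cells in dimensions between $-h$ and $h$. For $j$ large, $\Sigma^{j}X$ and $\Sigma^{j}Y$ are the suspension spectra of finite complexes with cells in dimensions between $j-h$ and $j+h$. The smash monomials of degree $n$ in these complexes have cells in dimensions between $n(j-h)$ and $n(j+h)$. If $j$ is large enough, the Freudenthal suspension theorem shows that the stable equivalences among them are induced by maps of spaces, and these are homotopy equivalences by Whitehead's theorem. The case $k>n$ follows as before.
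\end{proof}

\begin{remark}
Taking $n=2$, we obtain finite spectra with $X^{\wedge p}\simeq Y^{\wedge p}$ and $X^{\wedge}_{p}\not\simeq Y^{\wedge}_{p}$. No such equivalence can be made coherently equivariant for the cyclic permutation of the factors, since $(X^{\wedge p})^{t\ZZ/p}\simeq X^{\wedge}_{p}$ by \cite[Theorem III.1.7]{NS}.
\end{remark}

\begin{thebibliography}{MRW}

\bibitem[BC]{BC}
D.J.~Benson \& J.F.~Carlson,
``Nilpotent elements in the Green ring'',
\textit{J.\ Algebra} \textbf{104} (1986), pp.~329-350.

\bibitem[BGG]{BGG}
I.N.~Bernstein, I.M.~Gelfand, \& S.I.~Gelfand,
``Algebraic bundles over $\mathbf{P}^{n}$ and problems of linear algebra'',
\textit{Funct.\ Anal.\ Appl.} \textbf{12} (1978), pp.~212-214.

\bibitem[B]{B}
R.~Burklund,
``Multiplicative structures on Moore spectra'',
preprint, 2022 (\texttt{arXiv:2203.14787}).

\bibitem[EG]{EG}
D.~Eisenbud \& S.~Goto,
``Linear free resolutions and minimal multiplicity'',
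\textit{J.\ Algebra} \textbf{88} (1984), pp.~89-133.

\bibitem[Fo]{Fo}
R.H.~Fox,
``On a problem of S.~Ulam concerning Cartesian products'',
\textit{Fund.\ Math.} \textbf{34} (1947), pp.~278-287.

\bibitem[Fr]{Fr}
P.~Freyd,
``Stable homotopy'',
in \textit{Proceedings of the Conference on Categorical Algebra (La Jolla, 1965)}, Springer, New York, 1966, pp.~121-172.

\bibitem[HS]{HS}
M.J.~Hopkins \& J.H.~Smith,
``Nilpotence and stable homotopy theory II'',
\textit{Ann.\ Math.} \textbf{148} (1998), pp.~1-49.

\bibitem[L]{L}
J.~Lurie,
\textit{Higher Algebra},
online book, 2017.

\bibitem[M]{M}
H.R.~Margolis,
\textit{Spectra and the Steenrod Algebra},
North-Holland, Amsterdam, 1983.

\bibitem[MRW]{MRW}
H.R.~Miller, D.C.~Ravenel, \& W.S.~Wilson,
``Periodic phenomena in the Adams-Novikov spectral sequence'',
\textit{Ann.\ Math.} \textbf{106} (1977), pp.~469-516.

\bibitem[NS]{NS}
T.~Nikolaus \& P.~Scholze,
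``On topological cyclic homology'',
\textit{Acta Math.} \textbf{221} (2018), pp.~203-409.

\bibitem[O]{O}
S.~Oka,
``Small ring spectra and $p$-rank of the stable homotopy of spheres'',
\textit{Contemp.\ Math.} \textbf{19} (1983), pp.~267-308.

\bibitem[Ra]{Ra}
D.C.~Ravenel,
\textit{Complex Cobordism and Stable Homotopy Groups of Spheres},
2nd ed., AMS Chelsea, Providence, RI, 2004.

\bibitem[Re1]{Re1}
I.~Reiner,
``The integral representation ring of a finite group'',
\textit{Michigan Math.\ J.} \textbf{12} (1965), pp.~11-22.

\bibitem[Re2]{Re2}
I.~Reiner,
``Nilpotent elements in rings of integral representations'',
\textit{Proc.\ AMS} \textbf{17} (1966), pp.~270-274.

\bibitem[S]{S}
A.J.~Sieradski,
``Square roots up to homotopy type'',
\textit{Amer.\ J.\ Math.} \textbf{94} (1972), pp.~73-81.

\bibitem[U]{U}
S.~Ulam,
``Probl\`{e}me 56'',
\textit{Fund.\ Math.} \textbf{20} (1933), p.~285.

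\bibitem[W]{W}
C.~Wilkerson,
``Genus and cancellation'',
\textit{Topology} \textbf{14} (1975), pp.~29-36.

\bibitem[Z]{Z}
J.R.~Zemanek,
``Nilpotent elements in representation rings'',
\textit{J.\ Algebra} \textbf{19} (1971), pp.~453-469.

\end{thebibliography}
\end{document}
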